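\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ud}{\overline{d}}

\title{Holonomic approximations with Dirichlet's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a quotient of two holonomic sequences with at most exponential denominators cannot converge to an irrational number with Dirichlet's exponent $2$, unless this number is quadratic.
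The order of the recurrences and the common factors of the two sequences are arbitrary.
In particular, no single Ap\'{e}ry-type sequence yields the irrationality exponent $2$ for $\pi$, for $\log 2$, or for an algebraic number of degree at least $3$.
We also prove that the convergents of a number form a quotient of holonomic sequences exactly when it is a Hurwitz number.
Both results rest on a gap theorem for the height of such quotients.
\end{abstract}

\section{Introduction}
Most explicit rational approximations to classical constants satisfy linear recurrences with polynomial coefficients.
Examples are those of A.~Baker \cite{Baker} to $\sqrt[3]{2}$, of R.~Ap\'{e}ry \cite{Apery} to $\zeta(3)$, of K.~Alladi and M.~L.~Robinson \cite{AR} to logarithms, and of D.~Zeilberger and W.~Zudilin \cite{ZZ} to $\pi$.
One starts from two holonomic sequences $u_n,v_n\in\Q$ with $u_n/v_n\to\xi$, clears the denominators, and removes as many common factors as possible.
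Suppose that the resulting integers satisfy
\begin{equation}\label{scheme}
|Q_n|=e^{\sigma n+o(n)},\qquad |Q_n\xi-P_n|=e^{-\tau n+o(n)}\qquad(\sigma,\tau>0).
\end{equation}
Then the irrationality exponent of $\xi$ is at most $1+\sigma/\tau$.

For several of these numbers the true exponent is known to be $2$.
This is K.~F.~Roth's theorem \cite{Roth} for algebraic numbers, and it was recently proved for $\pi$ \cite{OpenAI} and for logarithms of rational numbers \cite{LJZ,Chud}.
These proofs are not effective.
It is therefore natural to ask whether some holonomic construction, perhaps of high order and with large hidden common factors, achieves $\tau=\sigma$ in \eqref{scheme}.

\medskip

The purpose of this paper is to answer this question.
We prove that $\tau=\sigma$ is possible only for quadratic $\xi$ (Corollary~\ref{main cor}).
More generally, if a positive proportion of the fractions $u_n/v_n$ reach Dirichlet's bound up to a factor $e^{o(n)}$, then $\xi$ is quadratic, or it comes from a continued fraction of the same shape as Euler's expansion of $(e+1)/(e-1)$ (Theorem~\ref{main}).

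The closest earlier result is due to H.~W.~Lenstra and J.~O.~Shallit \cite{LS}: the numerators, or the denominators, of the convergents of $\xi$ satisfy a recurrence with constant coefficients if and only if $\xi$ is quadratic.
J.-P.~B\'{e}zivin \cite{Bez94} studied the analogous question for polynomial coefficients.
In those papers the recurrence is imposed on the reduced fractions.
Here it is imposed before reduction, and we have no information on the common factors.
In this setting we show that the convergents of $\xi$ can be written as $u_n/v_n$ if and only if $\xi$ is a Hurwitz number (Theorem~\ref{hurwitz}).

\medskip

The proof has two parts.
In the first, we establish a gap theorem: on suitable residue classes, a quotient of holonomic sequences is either a rational function of $n$, or its logarithmic height is at least linear for most $n$ (Theorem~\ref{gap}).
Heights of a single holonomic sequence were studied by J.~P.~Bell, K.~D.~Nguyen and U.~Zannier \cite{BNZ1,BNZ2}, and quotients of recurrences with constant coefficients by P.~Corvaja and Zannier \cite{CZ}.
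We use multipoint Pad\'{e}-type approximants and finite differences, in the tradition of G.~P\'{o}lya \cite{Polya}.
Our zero estimate combines a difference analogue of Shidlovskii's lemma \cite{Shid} with Szemer\'{e}di's theorem.
For zeros of a single sequence, compare B\'{e}zivin \cite{Bez89} and C.~Methfessel \cite{Meth}.

In the second part, we apply the gap theorem to the cross-ratio of four consecutive approximations, from which all common factors cancel.
This reduces the problem to recurrences of order two, which we treat by Chebyshev's method.

\medskip

Our theorems concern one sequence at a time.
They do not exclude an infinite family of constructions for the same number whose exponents tend to $2$, and they give no explicit lower bound for $\sigma-\tau$.

\section{Definitions and statement of the main results}
We write $\N=\{0,1,2,\ldots\}$.
The height of a reduced fraction is $h(p/q)=\log\max\{|p|,|q|\}$.
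The upper density of $E\subset\N$ is
\[
\ud(E)=\limsup_{T\to\infty}\frac{\#(E\cap[1,T])}{T},
\]
and we call $E$ \emph{large} if $\ud(E)>0$.

\begin{definition}
A complex sequence $(w_n)$ is \emph{holonomic} if there are polynomials $c_0,\ldots,c_N$, not all zero, with $\sum_{i}c_i(n)w_{n+i}=0$ for all sufficiently large $n$.
A \emph{holonomic quotient} is a sequence $r_n=u_n/v_n$, where $u,v$ are holonomic sequences of rational numbers and $v_n\ne0$ for all sufficiently large $n$.
\end{definition}

Our first result describes the limits of the holonomic quotients that reach Dirichlet's bound.

\begin{theorem}\label{main}
Let $(r_n)$ be a holonomic quotient converging to an irrational number $\xi$, and let $q_n$ be the denominator of $r_n$ in lowest terms.
Assume that there is a large set $E$ such that
\begin{equation}\label{hyp}
|\xi-r_n|\le e^{o(n)}q_n^{-2}\qquad(n\in E).
\end{equation}
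Then at least one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] The number $\xi$ is quadratic.
\item[{\rm(ii)}] We have $\limsup_{n\in E}\frac{\log q_n}{n\log n}>0$, and $\xi$ is the image under an element of $\PGL_2(\Q)$ of a continued fraction
\begin{equation}\label{pcf}
b_0+\cfrac{c_0}{b_1+\cfrac{c_1}{b_2+\cdots}}.
\end{equation}
Here, on each residue class of $j$ modulo some integer, $c_j$ is a nonzero rational constant and $b_j$ is a nonconstant polynomial in $j$ over $\Q$.
\end{enumerate}
\end{theorem}

Both cases occur: take the convergents of a quadratic number, or those of $(e+1)/(e-1)=[2;6,10,14,\ldots]$.

\begin{corollary}\label{main cor}
Let $(r_n)$ be a holonomic quotient converging to an irrational, non-quadratic number $\xi$, and assume that $\log q_n=O(n)$.
Then for every $\alpha>0$ there is $\delta>0$ such that
\[
\ud\bigl(\{n\mid |\xi-r_n|\le q_n^{-2+\delta}\}\bigr)\le\alpha .
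\]
In particular, $r_n$ is a convergent of $\xi$ only for a set of $n$ of density zero.
Moreover, if integers $P_n,Q_n$ with $P_n/Q_n=r_n$ satisfy \eqref{scheme}, then $\tau<\sigma$.
\end{corollary}

An irrational number $[a_0;a_1,a_2,\ldots]$ is a \emph{Hurwitz number} if, on each residue class modulo some integer, $a_n$ is eventually a polynomial in $n$.
Constant polynomials are allowed.

\begin{theorem}\label{hurwitz}
The sequence of convergents of a real irrational number $\xi$ is a holonomic quotient if and only if $\xi$ is a Hurwitz number.
\end{theorem}

The main tool for both theorems is the following.

\begin{theorem}\label{gap}
Let $(r_n)$ be a holonomic quotient.
There is an integer $Q\ge1$ such that each residue class $\mathcal P$ modulo $Q$ has one of the following properties.
\begin{enumerate}
\item[{\rm(i)}] There is $\psi\in\Q(z)$ with $r_n=\psi(n)$ for all sufficiently large $n\in\mathcal P$.
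\item[{\rm(ii)}] For every $\alpha>0$ there is $c>0$ with $\ud(\{n\in\mathcal P\mid h(r_n)\le cn\})\le\alpha$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Outline of the article.}
Section~\ref{sec:modules} contains the zero estimate, and Section~\ref{sec:estimates} the analytic estimates.
In Section~\ref{sec:gap} we combine them to prove Theorem~\ref{gap}.
Section~\ref{sec:two} deals with recurrences of order two.
Theorem~\ref{main}, Corollary~\ref{main cor} and Theorem~\ref{hurwitz} are proved in Section~\ref{sec:proof}.
In Section~\ref{sec:appendix} we recall an example showing that $\delta$ in Corollary~\ref{main cor} cannot depend on $\alpha$ alone.

\section{Modules of holonomic sequences}\label{sec:modules}
To \emph{pass to a progression} means to choose $Q\ge1$ and $i\ge0$, to replace every sequence $(w_n)$ under consideration by its \emph{restriction} $(w_{Qn+i})$, and to replace a set $E$ by $\{n\mid Qn+i\in E\}$.
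We use three elementary facts on densities.
\begin{enumerate}
\item[(D1)] Given $E$ and $Q$, one can choose $i$ so that passing to the progression does not decrease $\ud(E)$.
\item[(D2)] Fix $\eta>0$ and put $\ell=\lfloor\eta T\rfloor$. If $\#(E\cap[T,T+\ell])\le\alpha\ell$ for all sufficiently large $T$, then $\ud(E)\le\alpha$.
\item[(D3)] If $E_1\supset E_2\supset\cdots$ all have upper density at least $\alpha$, then there is $E\subset E_1$ with $\ud(E)\ge\alpha$ such that each $E\setminus E_j$ is finite.
\end{enumerate}
For (D3), take $E=\bigcup_j E_j\cap(T_{j-1},T_j]$ with a suitable rapidly increasing sequence $(T_j)$.

We identify two sequences that agree for all sufficiently large $n$.
Sequences then form an algebra over $\C(n)$, on which the shift $(Sw)_n=w_{n+1}$ acts injectively.

\begin{definition}
A \emph{module} is a finite-dimensional $\C(n)$-space of sequences that is stable under $S$.
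It is \emph{nondegenerate} if none of its nonzero elements has a restriction equal to zero.
\end{definition}

A sequence $w$ is holonomic if and only if it lies in a module.
Its \emph{order} $N$ is the dimension of the smallest such module, which has the basis $w,Sw,\ldots,S^{N-1}w$.
The products of the elements of two modules span a module, and the restriction of a module is a module.
For a nondegenerate module, restriction preserves linear independence and nondegeneracy.

\begin{lemma}\label{nondeg}
For every module $M$ there is $Q\ge1$ such that the restriction of $M$ to each residue class modulo $Q$ is nondegenerate.
\end{lemma}
\begin{proof}
Let $K_{Q,i}\subset M$ be the kernel of the restriction to the class $i$ modulo $Q$.
The shift maps $K_{Q,i+1}$ injectively and semilinearly into $K_{Q,i}$, so $\dim K_{Q,i}$ does not depend on $i$.
Choose $Q$ for which this dimension is maximal.
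If $Q\mid Q'$, then $K_{Q,i}\subset K_{Q',i}$, and equality holds by maximality.
\end{proof}

\begin{lemma}\label{shid}
Let $w^{(1)},\ldots,w^{(N)}$ be a basis of a module.
There is a constant $C$ with the following property.
Let $P_1,\ldots,P_N\in\C[z]$ have degree at most $L$ and not all vanish, and put $F_n=\sum_iP_i(n)w^{(i)}_n$.
Then at most $NL+C$ integers $n\ge C$ satisfy
\begin{equation}\label{block}
F_n=F_{n+1}=\cdots=F_{n+N-1}=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\boldsymbol w_n$ be the column vector of the $w_n^{(i)}$.
For a suitable $C$ and all $n\ge C$ we have $\boldsymbol w_{n+1}=A(n)\boldsymbol w_n$, where $A$ is a matrix over $\C(z)$ that is regular at these $n$.
Define row vectors by
\[
P^{(0)}=(P_1,\ldots,P_N),\qquad P^{(j+1)}(z)=P^{(j)}(z+1)A(z).
\]
Then $F_{n+j}=P^{(j)}(n)\boldsymbol w_n$.
Let $V$ be the $\C(z)$-span of the $P^{(j)}$, and let $k=\dim V$.
The vectors $P^{(0)},\ldots,P^{(k-1)}$ form a basis of $V$, so they have a nonzero $k\times k$ minor.
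After enlarging $C$ in terms of $A$ only, this minor has at most $NL+C$ zeros.

For $n\ge C$, let $V_n$ be the space of values at $n$ of those elements of $V$ that are regular at $n$.
Then $\dim V_n\le k$.
Since $V$ is stable under $P(z)\mapsto P(z+1)A(z)$, we also have $V_{n+1}A(n)\subset V_n$.

Suppose that $n\ge C$ satisfies \eqref{block} and is not a zero of the minor.
Then $P^{(0)}(n),\ldots,P^{(k-1)}(n)$ span $V_n$, so $V_n\boldsymbol w_n=0$.
By induction $V_m\boldsymbol w_m=0$ for all $m\ge n$.
Hence $F$ is eventually zero, contrary to the independence of the $w^{(i)}$.
\end{proof}

Szemer\'{e}di's theorem \cite{Sz} states the following.
For $N\ge1$ and $\alpha>0$ there is $W=W(N,\alpha)$ such that, among any $W$ consecutive integers, every subset with at least $\alpha W$ elements contains an arithmetic progression of length $N$.

\begin{proposition}\label{zeros}
For $N\ge1$ and $\alpha>0$ there is $\beta=\beta(N,\alpha)\in(0,\alpha/4]$ with the following property.
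Let $w^{(1)},\ldots,w^{(N)}$ be a basis of a nondegenerate module, and let $T,\ell$ be sufficiently large in terms of $\alpha$ and this basis.
If $P_1,\ldots,P_N\in\C[z]$ have degree at most $\beta\ell$ and do not all vanish, then $\sum_iP_i(n)w_n^{(i)}$ has fewer than $\alpha\ell$ zeros in $[T,T+\ell]$.

In particular, the zeros of a nonzero element of a nondegenerate module have density zero.
\end{proposition}
\begin{proof}
Put $W=W(N,\alpha/2)$ and $\beta=\alpha/(4NW^3)$.
Suppose that there are at least $\alpha\ell$ zeros, and cut the interval into blocks of $W$ integers.
For large $\ell$, at least $\alpha\ell/(3W)$ blocks contain $\alpha W/2$ or more zeros.
Each of these blocks contains a progression of $N$ zeros, with difference at most $W$.
At least $\alpha\ell/(3W^3)$ of these progressions have the same difference $Q$ and lie in the same class modulo $Q$.

The restriction of the basis to this class is again a basis.
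Lemma~\ref{shid} therefore gives $\alpha\ell/(3W^3)\le N\beta\ell+C$, where one $C$ serves for the finitely many possible classes.
This is false for large $\ell$.
For the last assertion, take a basis that contains the given element.
\end{proof}

\section{Estimates}\label{sec:estimates}
\subsection{Finite differences}
We put $\Delta=S-1$.

\begin{lemma}\label{interp}
Let $1\le k\le\ell$, let $\vartheta\ge0$, and let $f:\{0,\ldots,\ell\}\to\C$.
Assume that $|\Delta^kf(j)|\le\vartheta$ for $0\le j\le\ell-k$, and that $|f|\le\vartheta$ at $k$ distinct points.
Then $|f(j)|\le3\cdot15^{\ell}\vartheta$ for all $j$.
\end{lemma}
\begin{proof}
Let $P$ be the polynomial of degree less than $k$ that agrees with $f$ at $0,\ldots,k-1$.
Summing $k$ times gives $|f(j)-P(j)|\le\binom jk\vartheta\le2^\ell\vartheta$.
Thus $|P|\le(2^\ell+1)\vartheta$ at the given points $j_1<\cdots<j_k$.
Since $\prod_{i\ne s}|j_s-j_i|\ge(s-1)!\,(k-s)!$, Lagrange's formula yields
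\[
|P(j)|\le(2^\ell+1)\vartheta\,\frac{(2\ell)^{k-1}}{(k-1)!}\le(2^\ell+1)e^{2\ell}\vartheta .
\]
The lemma follows because $2e^2<15$.
\end{proof}

Let $0<\varepsilon<1$.
We call a sequence $y$ \emph{$\varepsilon$-flat} if there is $\eta>0$ such that
\begin{equation}\label{flatdef}
|(\Delta^my)_n|\le\varepsilon^me^{o(n)}\qquad\text{uniformly for }0\le m\le\eta n.
\end{equation}
The same then holds for every smaller $\eta$.

\begin{lemma}\label{flat}
Consider finitely many holonomic sequences $y$ with $|y_n|\le e^{o(n)}$, and let $0<\varepsilon<1$.
There is $Q\ge1$ such that their restrictions to all classes modulo $Q$ are $\varepsilon$-flat.
\end{lemma}
\begin{proof}
For each $y$, the series $f(t)=\sum_{n\ge0}y_nt^{-n-1}$ converges for $|t|>1$ and satisfies a linear differential equation with polynomial coefficients.
Let $\Sigma$ consist of $1$ and of all singular points of these equations on the unit circle.
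By Dirichlet's theorem there is $Q\ge1$ with $|\lambda^Q-1|<\varepsilon$ for all $\lambda\in\Sigma$.

Choose a union $J$ of short closed arcs of the unit circle centered at the points of $\Sigma$, and choose $R<1$ close to $1$.
We can arrange that the equations have no singular point with $R\le|t|<1$, and that $|t^Q-1|\le\varepsilon$ whenever $t/|t|\in J$ and $R\le|t|\le2-R$.
For $0<\delta<1-R$ we have
\[
\bigl((S^Q-1)^my\bigr)_n=\frac1{2\pi i}\oint_{|t|=1+\delta}f(t)\,t^n(t^Q-1)^m\,dt .
\]
In the directions outside $J$, the function $f$ continues analytically down to $|t|=R$.
We may therefore integrate over the arcs of radius $1+\delta$ in the directions of $J$, the arcs of radius $R$ in the other directions, and the radial segments that join them.
This gives
\[
\bigl|\bigl((S^Q-1)^my\bigr)_n\bigr|\le C_\delta(1+\delta)^n\varepsilon^m+C\,2^mR^n .
\]
Choose $\eta>0$ with $(2/\varepsilon)^\eta R\le1$.
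For $m\le\eta n$ the second term is at most $C\varepsilon^m$.
Since $\delta$ is arbitrarily small, the lemma follows.
\end{proof}

\subsection{Lower bounds}
\begin{lemma}\label{nogap}
Let $y$ be holonomic with $\limsup|y_n|^{1/n}=1$.
Then there is $N\ge1$ such that $\max_{0\le i<N}|y_{n+i}|\ge e^{-o(n)}$.
\end{lemma}
\begin{proof}
Write a recurrence as $\sum_{i=0}^Nc_i(n)y_{n-i}=0$, and put
\[
\mathcal L=\sum_{i=0}^Nc_i\Bigl(x\frac{d}{dx}\Bigr)\circ x^i,\qquad Y_T(x)=\sum_{n<T}y_nx^n .
\]
For large $T$ we have $\mathcal LY_T=P+R_T$, where the polynomial $P$ does not depend on $T$.
The polynomial $R_T$ is a combination of $x^T,\ldots,x^{T+N-1}$ whose coefficients are at most $T^{O(1)}\max_{1\le i\le N}|y_{T-i}|$ in absolute value.

Suppose that this maximum is at most $e^{-cT}$ for some $c>0$ and infinitely many $T$, and consider only these $T$.
Choose $1<R<e^c$ such that $\mathcal L$ has no singular point on $|x|=R$.
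Join this circle to a point $x_0$ with $|x_0|<1$, by a path in $|x|\le R$ that avoids the singular points.
The functions $\mathcal LY_T$ are uniformly bounded on the path and on the circle.
Each derivative of $Y_T$ at $x_0$ is bounded independently of $T$.
By Gronwall's inequality, the $Y_T$ are uniformly bounded on $|x|=R$.
Cauchy's inequality now gives $y_n=O(R^{-n})$, a contradiction.
\end{proof}

\begin{definition}
A sequence $w$ is \emph{regular on} an infinite set $E$ if there are $\kappa\in\Z$ and $\rho>0$ such that $y_n=w_n/(n!^{\kappa}\rho^n)$ satisfies
\[
|y_n|\le e^{o(n)}\quad(n\in\N),\qquad |y_n|\ge e^{-o(n)}\quad(n\in E).
\]
\end{definition}

Regularity is preserved when we shrink $E$.
By Stirling's formula it is also preserved, with new $\kappa$ and $\rho$, when we pass to a progression.

We use the theorem of Perron and Kreuser (\cite{Perron,Kreuser}; see also \cite{Ramis}).
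For every holonomic sequence $w$ that is not eventually zero, there is $\kappa\in\Q$ with
\begin{equation}\label{PK}
0<\limsup_{n\to\infty}\bigl(|w_n|/n!^{\kappa}\bigr)^{1/n}<\infty .
\end{equation}

\begin{proposition}\label{regular}
Let $w$ be a nonzero element of a nondegenerate module, and let $E$ be large.
After passing to a progression, $w$ is regular on a large subset of $E$.
\end{proposition}
\begin{proof}
Among the progressions in which $E$ is large, pass to one on which $w$ has the least order $N\ge1$.
Let $Q\ge1$.
By (D1) and minimality, $w$ has order $N$ on some class modulo $Q$.
Hence $w,S^Qw,\ldots,S^{Q(N-1)}w$ are linearly independent, and they span the module generated by $w$.
For fixed $Q$ and $I$ it follows that
\begin{equation}\label{sample}
\max_{0\le i\le I}|w_{n+i}|\le n^{O(1)}\max_{0\le j<N}|w_{n+Qj}| .
\end{equation}
By \eqref{sample} and Stirling's formula, if $w$ satisfies \eqref{PK} with exponent $\kappa$, then its restrictions modulo $Q$ satisfy \eqref{PK} with exponent $Q\kappa$.
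Passing to a further progression in which $E$ is large, we may thus assume that $\kappa\in\Z$.
The order is still minimal, so \eqref{sample} remains valid.

Let $\rho$ be the upper limit in \eqref{PK}, and put $y_n=w_n/(n!^\kappa\rho^n)$.
This sequence is holonomic, and $\limsup|y_n|^{1/n}=1$.
Let $\alpha=\ud(E)$, and choose $\varepsilon$ with $\varepsilon^{\alpha/2}\le1/20$.
By Lemma~\ref{flat} and (D1), we can pass to a progression on which $y$ is $\varepsilon$-flat and $\ud(E)\ge\alpha$.
By Lemma~\ref{nogap} and \eqref{sample}, the restricted sequence satisfies
\begin{equation}\label{lower}
\max_{0\le j<N}|y_{n+j}|\ge e^{-o(n)} .
\end{equation}

Let $c>0$.
Take $\eta$ as in \eqref{flatdef} with $20^\eta\le e^c$, and put $\ell=\lfloor\eta T\rfloor$ and $m=\lceil\alpha\ell/2\rceil$.
Suppose that $|y_n|\le20^{-\ell}$ at $m$ points of $[T,T+\ell]$.
Then Lemma~\ref{interp} gives $|y_n|\le(3/4)^\ell e^{o(T)}$ on the whole interval.
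For large $T$ this contradicts \eqref{lower}.
By (D2), the set $\{n\mid|y_n|\le e^{-cn}\}$ therefore has upper density at most $\alpha/2$.
Hence $\{n\in E\mid|y_n|>e^{-cn}\}$ has upper density at least $\alpha/2$ for every $c>0$, and (D3) completes the proof.
\end{proof}

\section{Heights of holonomic quotients}\label{sec:gap}
We use Siegel's lemma in its usual form.
A system of $k$ homogeneous linear equations in $k'>k$ unknowns, with integer coefficients bounded by $B\ge1$, has a nonzero integer solution bounded by $(k'B)^{k/(k'-k)}$.

\begin{proposition}\label{key}
Let $u,v$ be sequences of rational numbers in a nondegenerate module.
Assume that $v_n\ne0$ and $h(u_n/v_n)=o(n)$ for $n$ in a large set $E$.
Then there is $\psi\in\Q(z)$ with $u_n=\psi(n)v_n$ for all sufficiently large $n$.
\end{proposition}
\begin{proof}
Suppose not.
Then $u,v$ are linearly independent over $\Q(n)$.
They are also independent over $\C(n)$, as we see by expanding the coefficients of a relation in a $\Q$-basis of $\C$.
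Complete them to a basis of the module, and let $N$ be its dimension.

We apply Proposition~\ref{regular} twice, and assume that $u$ and $v$ are regular on $E$.
Since $\bigl|\log|u_n/v_n|\bigr|\le h(u_n/v_n)=o(n)$ on $E$, they have the same $\kappa$ and $\rho$.
Put
\[
y_n=\frac{u_n}{n!^\kappa\rho^n},\qquad y'_n=\frac{v_n}{n!^\kappa\rho^n}.
\]
Let $\alpha=\ud(E)$, let $\beta=\beta(N,\alpha/2)$ be as in Proposition~\ref{zeros}, and choose $\varepsilon$ with $\varepsilon^{\beta/3}\le10^{-3}$.
By Lemma~\ref{flat} and (D1), we pass to a progression on which $y,y'$ are $\varepsilon$-flat and $\ud(E)\ge\alpha$.
This does not change $N$.

Fix $\eta$ such that \eqref{flatdef} holds for both sequences, and put
\[
\ell=\lfloor\eta T\rfloor,\qquad m=\lceil\beta\ell/3\rceil .
\]
By (D2) there are arbitrarily large $T$ for which $E_T=E\cap[T,T+\ell]$ has at least $\alpha\ell/2$ elements.
For large such $T$ we have $2m\le\beta\ell$ and $3m\le\#E_T$.

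\medskip
\noindent\textbf{Step 1: Pad\'{e}-type approximants.}
We look for polynomials
\[
P_s(z)=\sum_{k=0}^{2m}x_{s,k}\binom{z-T}{k}\qquad(s=1,2),\qquad x_{s,k}\in\Z,
\]
such that $P_1(n)u_n/v_n+P_2(n)=0$ at $3m$ chosen points of $E_T$.
These are $3m$ equations in $4m+2$ unknowns.
After clearing the denominator of each equation, the coefficients are at most $2^\ell e^{o(T)}$.
For large $T$, Siegel's lemma gives a nonzero solution with $|x_{s,k}|\le9^\ell$.
Consequently $|\Delta^iP_s(n)|\le18^\ell$ for all $i\ge0$ and all integers $n\in[T,T+\ell]$.

\medskip
\noindent\textbf{Step 2: Extrapolation.}
Put $F_n=P_1(n)y_n+P_2(n)y'_n$.
The Leibniz rule reads
\[
\bigl(\Delta^{3m}(P_1y)\bigr)_n=\sum_{i=0}^{2m}\binom{3m}{i}\,\Delta^iP_1(n)\,(\Delta^{3m-i}y)_{n+i},
\]
and likewise for $P_2y'$.
In each term we have $m\le3m-i\le\ell$.
By flatness,
\[
|(\Delta^{3m}F)_n|\le36^\ell\varepsilon^me^{o(T)}\qquad(T\le n\le T+\ell-3m).
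\]
The sequence $F$ vanishes at $3m$ points of the interval, and $\varepsilon^m\le10^{-3\ell}$.
Lemma~\ref{interp} therefore gives
\begin{equation}\label{small}
|F_n|\le(0.54)^\ell e^{o(T)}\qquad(T\le n\le T+\ell).
\end{equation}
For $n\in E_T$ we have $F_n=y'_n\,(P_1(n)u_n/v_n+P_2(n))$.
The first factor is at least $e^{-o(T)}$ in absolute value.
The second is a rational number with denominator at most $e^{o(T)}$.
By \eqref{small} it vanishes when $T$ is large.

Thus $P_1(n)u_n+P_2(n)v_n$ has at least $\alpha\ell/2$ zeros in $[T,T+\ell]$, while $\deg P_s\le\beta\ell$.
This contradicts Proposition~\ref{zeros}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{gap}}]
Write $r_n=u_n/v_n$, and apply Lemma~\ref{nondeg} to a module containing $u$ and $v$.
Suppose that (ii) fails on a class modulo $Q$.
By (D3), we have $h(r_n)=o(n)$ on a large subset of this class.
Proposition~\ref{key} then gives (i).
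\end{proof}

\section{Recurrences of order two}\label{sec:two}
Represent $X\in\PGL_2(\Q)$ by an integer matrix with coprime entries.
We let $D(X)$ be the absolute value of its determinant, and $h(X)$ the logarithm of the largest absolute value of its entries.
Then
\[
D(XY)\le D(X)D(Y),\qquad D(X^{-1})=D(X).
\]
We say that $A,B\in\GL_2(\Q(z))$ are \emph{equivalent} if $B(z)=\psi(z)\,G(z)^{-1}A(z)G(z+1)$ for some $\psi\in\Q(z)^\times$ and $G\in\GL_2(\Q(z))$.
Suppose that $X_{n+1}=X_nA(n)$ in $\PGL_2(\Q)$ for large $n$.
Then $Y_n=X_nG(n)$ satisfies $Y_{n+1}=Y_nB(n)$, and this substitution changes $\log D$ and $h$ by $O(\log n)$.

The goal of this section is the following statement.

\begin{proposition}\label{two}
Let $A\in\GL_2(\Q(z))$, and let $X_n\in\PGL_2(\Q)$ satisfy $X_{n+1}=X_nA(n)$ for large $n$.
Assume that $D(X_n)\le e^{o(n)}$ on a large set $E$.
Then $A$ is equivalent to a matrix $B\in\GL_2(\Q[z])$ which is constant, or upper triangular, or of the form
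\begin{equation}\label{word}
B(z)=\prod_{i=1}^k\begin{pmatrix}b_i(z)&c_i\\1&0\end{pmatrix}\qquad(k\ge1,\ \deg b_i\ge1,\ c_i\in\Q^\times).
\end{equation}
\end{proposition}

We first prove a lemma on the prime factors of polynomial values.
Let $g\in\Z[z]$ be primitive, squarefree and nonconstant, with $k$ irreducible factors.
Let $\nu(q)$ be the number of its roots modulo $q$.
By T.~Nagell \cite{Nagell}, $\nu$ is bounded on prime powers, and
\begin{equation}\label{mertens}
\sum_{p\le P}\frac{\nu(p)\log p}{p}=k\log P+O(1).
\end{equation}
Assume that no two roots of $g$ differ by a nonzero integer.
Then
\[
R_H=\prod_{j=1}^H\Res\bigl(g(z),g(z+j)\bigr)
\]
is a nonzero integer.
Its $j$th factor is divisible by $j$, so every prime $p\nmid R_H$ exceeds $H$.
Such a prime divides at most one of any $H$ consecutive values of $g$.

\begin{lemma}\label{primes}
Let $g$ be as above, and let $\alpha>0$.
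There is $\eta\in(0,1/2)$ such that the following holds for all large $T$, with $H=\lfloor\eta T\rfloor$.
If $I\subset[T,2T]$ is a union of at most $2/\eta$ intervals of integers and $\#I\ge\alpha T$, then
\[
\sum_{n\in I}\ \sum_{p\nmid R_H}\mathrm{ord}_p\,g(n)\cdot\log p\ \ge\ T .
\]
\end{lemma}
\begin{proof}
Let $d=\deg g$.
The implied constants depend only on $g$.
The sum over all primes equals $\sum_{n\in I}\log|g(n)|\ge d\,\#I\log T-O(T)$.
For one prime $p$, counting the roots modulo each power of $p$ gives
\[
\sum_{n\in I}\mathrm{ord}_p\,g(n)\cdot\log p\le\#I\Bigl(\frac{\nu(p)\log p}{p}+O\Bigl(\frac{\log p}{p^2}\Bigr)\Bigr)+O\Bigl(\frac{\log T}{\eta}\Bigr).
\]
Let $\sqrt T\le P\le T$.
By \eqref{mertens} and Chebyshev's bound for the number of primes, the primes $p\le P$ contribute at most
\[
k\,\#I\log P+O(T+P/\eta).
\]

\textbf{Case 1}: $k=d$.
All roots of $g$ are rational, so $\Res(g(z),g(z+j))$ is a product of nonzero integers of size $O(j)$.
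Hence all prime factors of $R_H$ are at most $P=CH$, where $C\ge1$ depends only on $g$.
For $\eta<1/C$, our sum is at least $d\alpha T\log(1/(C\eta))-O(T)$.
This exceeds $T$ if $\eta$ is small.

\textbf{Case 2}: $k<d$.
Take $P=T$.
Since $\log|R_H|=O(H\log T)$, only $O(H)$ primes $p>T$ divide $R_H$.
Each of them divides $g(n)$ for at most $d$ values of $n\in I$, so it contributes $O(\log T)$.
Our sum is therefore at least $\alpha T\log T-O(\eta T\log T+T/\eta)$.
This exceeds $T$ if $\eta$ is small and $T$ is large.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{two}}]
\textbf{Step 1: Collecting the singularities.}
We may assume that $A$ has polynomial entries.
Let $\varpi$ be an irreducible factor of $\det A$.
By the Smith normal form, $A=UV$ with polynomial matrices $U,V$, where $\det U$ is the exact power of $\varpi$ dividing $\det A$, up to a constant.
Then $A$ is equivalent to $V(z)U(z+1)$.
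In the determinant, this replaces $\varpi(z)$ by $\varpi(z+1)$.

Repeating this operation, we merge all irreducible factors that are integer shifts of one another.
We then divide by the greatest common divisor of the entries and clear the denominators.
We obtain an equivalent matrix $B$ over $\Z[z]$ whose entries are coprime in $\Q[z]$, and such that no two roots of $f=\det B$ differ by a nonzero integer.
Let $Y_n$ be the corresponding sequence, so that $D(Y_n)\le e^{o(n)}$ on $E$.

\medskip
\noindent\textbf{Step 2: The determinant is constant.}
Suppose that $f$ is not constant, and let $g$ be its primitive squarefree part.
There are $\alpha>0$ and arbitrarily large $T$ with $\#(E\cap[T,2T])\ge2\alpha T$.
Take $\eta$ and $H$ from Lemma~\ref{primes}.
Cut $[T,2T]$ into at most $2/\eta$ blocks of at most $H$ integers.
In each block that meets $E$, let $n\le n'$ be the first and last elements of $E$.
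Let $I$ be the union of the intervals $[n,n')$.
For large $T$ we have $\#I\ge\alpha T$.

Let $m\in[n,n')$, and let $p\nmid R_H$ divide $g(m)$.
The greatest common divisor of the entries of $B(m)$ divides a fixed nonzero integer.
Since $p>H$, for large $T$ the matrix $B(m)$ is nonzero modulo $p$, and $p$ does not divide the content of $f$.
All other factors of
\[
B(n)B(n+1)\cdots B(n'-1)
\]
are invertible modulo $p$.
This product represents $Y_n^{-1}Y_{n'}$, so
\[
\mathrm{ord}_p\,D(Y_n^{-1}Y_{n'})=\mathrm{ord}_p\,f(m)\ge\mathrm{ord}_p\,g(m).
\]
By Lemma~\ref{primes}, the sum of $\log D(Y_n^{-1}Y_{n'})$ over the blocks is at least $T$.
But this sum has at most $2/\eta$ terms, each of which is $o(T)$.
This contradiction shows that $B\in\GL_2(\Q[z])$.

\medskip
\noindent\textbf{Step 3: Cyclic reduction.}
This step is the usual reduction in Nagao's decomposition \cite{Nagao}, twisted by the shift.
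By Euclid's algorithm, $\GL_2(\Q[z])$ is generated by $\GL_2(\Q)$ and by the subgroup $\mathcal T$ of upper triangular matrices.
Replace $B$ by an equivalent matrix that is a product of as few elements of these two subgroups as possible.
If one factor suffices, we are done.

Otherwise, note that we may move a first factor $G(z)$ to the end, where it becomes $G(z+1)$.
By minimality, the factors alternate cyclically between the two subgroups, and none lies in both.
We may start with a factor from $\mathcal T$.
Each factor from $\GL_2(\Q)$ has the form $T'JT''$, where $T',T''$ are constant upper triangular matrices and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
We absorb $T'$ and $T''$ into the cyclically neighboring factors.
This gives a product $T_1J\cdots T_kJ$ with nonconstant $T_i\in\mathcal T$.
The diagonal entries of $T_i$ are nonzero constants, so this product is a scalar multiple of a matrix \eqref{word}.
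\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
Write $r_n=u_n/v_n=p_n/q_n$, where the last fraction is reduced.
Put
\[
w^{(k)}_n=u_nv_{n+k}-u_{n+k}v_n,\qquad [n,m]=p_nq_m-p_mq_n .
\]

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We are free to pass to progressions and to shrink $E$, provided that $E$ stays large.
The products of at most four shifts of $u$ and $v$ span a module $M$.
By Lemma~\ref{nondeg} we may assume that $M$ is nondegenerate.
After any further passage to a progression, the restriction of $M$ still contains all such products.

\medskip
\noindent\textbf{Step 1: Small determinants.}
The sequences $v$ and $\xi v-u$ are nonzero elements of $M$.
By Proposition~\ref{regular} we may assume that both are regular on $E$.
Then $\delta_n=|\xi-r_n|$ satisfies $\delta_m/\delta_n=e^{o(n)}$ whenever $n,m\in E$ are at bounded distance.
For such $n,m$, the hypothesis \eqref{hyp} gives
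\begin{equation}\label{dets}
|[n,m]|=q_nq_m|r_n-r_m|\le e^{o(n)}\,\frac{\delta_n+\delta_m}{\sqrt{\delta_n\delta_m}}\le e^{o(n)} .
\end{equation}
We apply Szemer\'{e}di's theorem to blocks of fixed length, as in Proposition~\ref{zeros}.
It gives $Q\ge1$ such that the set of $n$ with $n,n+Q,n+2Q,n+3Q\in E$ is large.
Passing to a class modulo $Q$, we may assume that
\[
E'=\{n\mid n,n+1,n+2,n+3\in E\}
\]
is large.

Since $\xi$ is irrational, $(r_n)$ is not eventually periodic.
Thus $w^{(1)},w^{(2)},w^{(3)}$ are nonzero elements of $M$, and their zeros have density zero by Proposition~\ref{zeros}.
After removing a set of density zero from $E'$, the numbers $r_n,\ldots,r_{n+3}$ are distinct for all $n\in E'$.

\medskip
\noindent\textbf{Step 2: Reduction to order two.}
For $n\in E'$, the cross-ratio
\[
\frac{(r_{n+3}-r_{n+1})(r_{n+2}-r_n)}{(r_{n+3}-r_n)(r_{n+2}-r_{n+1})}
=\frac{w^{(2)}_{n+1}w^{(2)}_n}{w^{(3)}_nw^{(1)}_{n+1}}
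=\frac{[n+1,n+3]\,[n,n+2]}{[n,n+3]\,[n+1,n+2]}
\]
has height $o(n)$ by \eqref{dets}.
The numerator and the denominator of the middle expression lie in $M$.
By Proposition~\ref{key}, there is $\chi\in\Q(z)$ such that
\begin{equation}\label{cross}
(r_{n+3}-r_{n+1})(r_{n+2}-r_n)=\chi(n)\,(r_{n+3}-r_n)(r_{n+2}-r_{n+1})
\end{equation}
for \emph{all} sufficiently large $n$.
Since $\chi(n)\notin\{0,1\}$ for $n\in E'$, the same holds for all sufficiently large $n$.

Suppose that $n$ is large and that $r_n,r_{n+1},r_{n+2}$ are distinct.
Let $X_n\in\PGL_2(\Q)$ map $(\infty,0,1)$ to $(r_n,r_{n+1},r_{n+2})$.
Equation \eqref{cross} excludes $r_{n+3}=r_n$, and it then says that $r_{n+3}=X_n(\chi(n))$.
Hence $r_{n+1},r_{n+2},r_{n+3}$ are again distinct.
Starting from an element of $E'$, we see by induction that $X_n$ is defined for all large $n$, and that
\[
X_{n+1}=X_nA(n),\qquad A(z)=\begin{pmatrix}0&\chi(z)\\1-\chi(z)&\chi(z)\end{pmatrix}.
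\]
Explicitly, $X_n$ is represented by
\[
\begin{pmatrix}p_n&p_{n+1}\\q_n&q_{n+1}\end{pmatrix}
\begin{pmatrix}{[n+2,n+1]}&0\\0&{[n,n+2]}\end{pmatrix}.
\]
By \eqref{dets}, for $n\in E'$ we have
\begin{equation}\label{DX}
D(X_n)\le e^{o(n)},\qquad h(X_n)\le\log\max\{q_n,q_{n+1}\}+o(n).
\end{equation}
Let $B$ be the matrix given by Proposition~\ref{two}, and let $Y_n=X_nG(n)$ be the corresponding sequence.
Fix a large $n_1$, and put $Y=Y_{n_1}$ and $Z_n=B(n_1)\cdots B(n-1)$.
The points $g_1=G^{-1}(\infty)$ and $g_2=G^{-1}(0)$ of $\mathbb P^1(\Q(z))$ are distinct, and
\begin{equation}\label{limit}
Z_n(g_1(n))=Y^{-1}(r_n),\qquad Z_n(g_2(n))=Y^{-1}(r_{n+1}).
\end{equation}
Both sequences tend to $\xi'=Y^{-1}(\xi)$.

\medskip
\noindent\textbf{Step 3: The case where $B$ is constant or triangular.}
We conjugate by a constant matrix over a field $K$ with $[K:\Q]\le2$, so that $B(n)$ acts by $x\mapsto\lambda x+b(n)$, where $\lambda\in K^\times$ and $b\in K[z]$.
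In this coordinate,
\[
Z_n(x)=\lambda^{n-n_1}x+\sum_{j=n_1}^{n-1}\lambda^{j-n_1}b(j).
\]
We have $g_1\ne\infty$ in this coordinate, because $r_n$ is not eventually constant.
Hence $Z_n(g_1(n))=c+\lambda^n\psi(n)$ with $c\in K$ and $\psi\in K(z)$.
If the limit of $\lambda^n\psi(n)$ is neither $0$ nor $\infty$, then the ratio of consecutive terms shows that $\lambda=1$, and the limit is $\psi(\infty)$.
In every case the limit lies in $\mathbb P^1(K)$.
Thus $\xi\in K$, and (i) holds.

\medskip
\noindent\textbf{Step 4: The case where $B$ has the form \eqref{word}.}
In the coordinate $t=1/x$, the factors of $B(n)$ act by $t\mapsto1/(b_i(n)+c_it)$.
For $n\ge n_1$ they map $[-1,1]$ into itself, with derivative $O(n^{-2})$.
The images of this interval under $Z_n$ are therefore nested, and their length is at most $e^{O(n)}n!^{-2}$.
They shrink to a point $\omega=\lim Z_n(\infty)$, which is the value of a continued fraction \eqref{pcf}.

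Choose distinct rational constants $x_1,x_2\ge1$, different from $g_1$ and $g_2$.
The points $Z_n(x_1)$ and $Z_n(x_2)$ are distinct and rational, and their chordal distance is at most $e^{O(n)}n!^{-2}$.
Hence $h(Z_n)\ge n\log n-O(n)$, and the same holds for $h(X_n)$.
Together with \eqref{DX}, this proves the first assertion of (ii).

Finally, consider the cross-ratio
\[
\frac{(g_1-g_2)(x_1-x_2)}{(g_1-x_1)(g_2-x_2)},
\]
with the usual convention if $g_1$ or $g_2$ is $\infty$.
It is a nonzero rational function, and its value at $n$ is unchanged when we apply $Z_n$ to the four points.
If $\xi'\ne\omega$, then \eqref{limit} shows that this value is at most $e^{O(n)}n!^{-2}$ in absolute value, which is impossible.
Hence $\xi=Y(\omega)$, and (ii) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{main cor}}]
Under our assumptions, both alternatives of Theorem~\ref{main} are false.
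Hence \eqref{hyp} holds on no large set.
If the first assertion failed for some $\alpha$, then (D3) would give a large set on which $|\xi-r_n|\le q_n^{-2+o(1)}\le e^{o(n)}q_n^{-2}$.
This is a contradiction.
The assertion on convergents follows, since they satisfy $|\xi-r_n|<q_n^{-2}$.
Finally, if \eqref{scheme} held with $\tau\ge\sigma$, we would have $|\xi-r_n|\le e^{o(n)}Q_n^{-2}\le e^{o(n)}q_n^{-2}$ for all large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{hurwitz}}]
Let $r_n=p_n/q_n$ be the convergents of $\xi=[a_0;a_1,\ldots]$.
Suppose first that $\xi$ is a Hurwitz number with modulus $Q$.
Let $e_i$ be the indicator sequence of the class $i$ modulo $Q$.
The recurrence $q_{n+2}=a_{n+2}q_{n+1}+q_n$ shows that the sequences $e_iq$ and $e_iSq$ span a module.
Hence $(q_n)$ is holonomic, and so is $(p_n)$ by the same argument.

Conversely, suppose that $r_n=u_n/v_n$ is a holonomic quotient.
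The standard identities for convergents give
\[
a_{n+2}a_{n+3}=-\frac{[n,n+2]\,[n+1,n+3]}{[n,n+1]\,[n+2,n+3]}=-\frac{w^{(2)}_nw^{(2)}_{n+1}}{w^{(1)}_nw^{(1)}_{n+2}} .
\]
Thus $s_n=a_na_{n+1}$ is a holonomic quotient.

We apply Lemma~\ref{nondeg} and Proposition~\ref{regular} to $v$ and $\xi v-u$.
They give $|\xi-r_T|\ge e^{-O(T\log T)}$ for infinitely many $T$.
For these $T$,
\[
\sum_{1\le n<T}\log s_n\le2\log q_T=O(T\log T).
\]
It follows that $\{n\mid\log s_n\le\sqrt n\}$ has upper density $1$.
Its intersection with any residue class is therefore large, which excludes alternative (ii) of Theorem~\ref{gap}.
Hence $s_n$ is eventually a rational function of $n$ on each class modulo some $Q$, which we may take to be even.

On each of these classes,
\[
\frac{a_{n+Q}}{a_n}=\frac{s_{n+1}s_{n+3}\cdots s_{n+Q-1}}{s_ns_{n+2}\cdots s_{n+Q-2}}
\]
is eventually a rational function of $n$.
So the restriction of $(a_n)$ to the class is holonomic, and its height is at most $\log s_n=O(\log n)$.
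By Theorem~\ref{gap} once more, $a_n$ is eventually a rational function of $n$ on each class modulo a multiple of $Q$.
A rational function that takes integer values at all large integers is a polynomial.
Therefore $\xi$ is a Hurwitz number.
\end{proof}

\section{Appendix: Pad\'{e} approximants for the logarithm}\label{sec:appendix}
The following classical example \cite{AR} shows that holonomic approximations to non-quadratic numbers can come arbitrarily close to the exponent $2$.
Let $b\ge2$ be an integer and $\xi=\log(1+1/b)$.
Consider the Legendre polynomials
\[
L_n(x)=\frac1{n!}\frac{d^n}{dx^n}\bigl(x^n(1-x)^n\bigr)=\sum_{k=0}^n\binom nk\binom{n+k}k(-x)^k,
\]
and put
\[
v_n=L_n(-b),\qquad u_n=\int_0^1\frac{L_n(-b)-L_n(x)}{b+x}\,dx .
\]
Both sequences satisfy the three-term recurrence of the Legendre polynomials.
We have $b^n\le v_n\le(6b)^n$ and $\mathrm{lcm}(1,\ldots,n)\,u_n\in\Z$.
Integration by parts gives
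\[
0<v_n\xi-u_n=\int_0^1\frac{x^n(1-x)^n}{(b+x)^{n+1}}\,dx\le b^{-n}.
\]
By the prime number theorem, $q_n\le(18b)^n$ for large $n$.
For these $n$,
\[
|\xi-r_n|\le b^{-2n}\le q_n^{-2\log b/\log(18b)},
\]
and the exponent tends to $-2$ as $b\to\infty$.

\end{document}
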